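\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem*{Thm*}{Theorem}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Not}[equation]{Notation}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Cons}[equation]{Construction}
\newtheorem{Rec}[equation]{Recollection}
\newtheorem{Rem}[equation]{Remark}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\G}{\mathbb G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\QQ}{\mathfrak Q}
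\newcommand{\OO}{\mathcal O}

\begin{document}

\title{Ramification of the Quillen strata in Lubin--Tate theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stratification theorem of Barthel, Castellana, Heard, Naumann, and Pol for
Lubin--Tate theory $E$ rests on the regularity of the rings
$\pi_0\Phi^A\underline E$. They asked whether the fibres of these rings over
$\pi_0E$ are reduced, and left every height $n\ge 3$ open. We answer the question
at all heights and primes: for an abelian $p$-group $A$ of rank $1\le a\le n$, all
fibres are reduced if and only if $n\le 2$ or $a=n$. The singularities of the
fibres are measured by a Kodaira--Spencer map, which also shows that regularity
persists modulo every Landweber ideal.

We then pass to the limit over the finite quotients of $\Z_p^a$. For $a=1$ the
ramification is bounded, and the limit has regular Noetherian homotopy and a
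stratified module category. For $1<a<n$ stratification fails.
\end{abstract}

\subjclass[2020]{14L05, 18F99, 55N22, 55P91}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Quillen \cite{Qui71} cut the spectrum of the mod $p$ cohomology of a finite group
into pieces indexed by elementary abelian subgroups. For a Lubin--Tate theory $E$
of height $n$, Barthel, Castellana, Heard, Naumann, and Pol \cite{BCHNP} obtained
the corresponding decomposition
\[
\Spec E^0(BG)=\bigsqcup_{(A)}\Spec(\pi_0\Phi^A\underline E)/W^Q_G(A),
\]
where $A$ runs through the conjugacy classes of abelian $p$-subgroups of rank at
most $n$ and $W_G^Q(A)=N_G(A)/C_G(A)$. They showed that the subsets of this space
classify the localizing $\otimes$-ideals of equivariant $\underline E$-modules.
The geometric input to their proof is that the rings
\[
S_A=\pi_0\Phi^A\underline E
\]
are regular.

Each $S_A$ is flat and quasi-finite over the regular ring $R=\pi_0E$. Its
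regularity would therefore be explained if, for every prime $\q\subseteq S_A$ with
$\p=\q\cap R$, one had
\begin{equation}\label{eq:question}\tag{$\ast$}
\q\,(S_A)_\q=\p\,(S_A)_\q .
\end{equation}
In the remark closing \cite[\S6.2]{BCHNP} the authors report that
\eqref{eq:question} holds at heights one and two, and pose it as an open question
for $n\ge3$. Our first aim is to settle it.

\begin{Thm*}[Informal version]
Condition \eqref{eq:question} fails at every height $n\ge3$. In characteristic
$p$, it holds for all groups precisely over the generic points of the height
strata of $\Spec R$.
\end{Thm*}

Our second aim is to see what this ramification means for stratification. It is
harmless for one finite group, but it can accumulate along a tower of groups.

\begin{Thm*}[Informal version]
Regularity and stratification of geometric fixed points extend from finite groups
to $\Z_p$, but not to $\Z_p^a$ for $1<a<n$.
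\end{Thm*}

These results are narrower than the stratification theorem from which they start.
They answer a question that it left open and sharpen its main technical input, but
they do not strengthen the classification of localizing ideals for finite groups.

\subsection*{Main results}

For a prime $\q\subseteq S_A$ over $\p\subseteq R$, define the \emph{ramification
index}
\[
e(\q)=\length\big((S_A)_\q/\p(S_A)_\q\big).
\]
Thus \eqref{eq:question} says that $e(\q)=1$. It does not ask for the residue
field extension to be separable.

\begin{thmx}[Theorem~\ref{thm:answer}]\label{thmx:answer}
Let $A$ be a finite abelian $p$-group of rank $a$, where $1\le a\le n$. Then
$e(\q)=1$ for all primes $\q\subseteq S_A$ if and only if $n\le2$ or $a=n$.
\end{thmx}

This follows from a description of the individual fibres. Write
$I_h=(u_0,\dots,u_{h-1})$, with $u_0=p$, for the Landweber ideals of $R$. The
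\emph{type} of a prime $\p$ is the least $h$ with $u_h\notin\p$.

\begin{thmx}[Theorem~\ref{thm:fibres}]\label{thmx:fibres}
Let $\p\subseteq R$ be a prime of type $h$, where $1\le h<n$, and put
$d=\dim R/\p$.
\begin{enumerate}
\item[(a)] There is a prime $\q\subseteq S_A$ over $\p$ with $e(\q)=1$ if and only
if $A$ has rank at most $d$.
\item[(b)] If $A=(\Z/p^m)^{n-h}$, then $e(\q)=p^{mh(n-h-d)}$ for every $\q$ over
$\p$.
\item[(c)] One has $e(\q)=1$ for all $A$ and all $\q$ over $\p$ if and only if
$\p=I_h$.
\end{enumerate}
\end{thmx}

The proof attaches a differential form $\eta(P)$ to each $p$-torsion point $P$ of
the universal deformation in characteristic $p$. A prime $\q$ gives rise to $a$
such points, and the number of linear relations among their forms is the embedding
dimension of the fibre at $\q$ (Theorem~\ref{thm:edim}). On a whole height stratum
there are no relations. This gives a sharpening of regularity that holds at all
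heights.

\begin{thmx}[Theorem~\ref{thm:regular}]\label{thmx:regular}
The ring $S_A/I_jS_A$ is regular for every finite abelian $p$-group $A$ and every
$0\le j\le n$.
\end{thmx}

For $\Lambda=\Z_p^a$ we put
$\Phi^\Lambda E=\colim_m\Phi^{\Lambda/p^m}\underline E$, the colimit being taken
along inflation.

\begin{thmx}[Theorems~\ref{thm:bounded}, \ref{thm:rankone},
and~\ref{thm:failure}]\label{thmx:towers}\leavevmode
\begin{enumerate}
\item[(a)] For each prime $\p\subseteq R$, the length of the fibre of $S_A$ over
$\p$ is bounded as $A$ runs through all cyclic $p$-groups.
\item[(b)] The ring $\pi_0\Phi^{\Z_p}E$ is regular Noetherian, and the localizing
subcategories of $\Mod(\Phi^{\Z_p}E)$ correspond bijectively to the subsets of its
Zariski spectrum.
\item[(c)] If $1<a<n$, there is a prime of $\pi_0\Phi^{\Z_p^a}E$ such that the
modules supported at that prime do not form a minimal localizing subcategory.
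\end{enumerate}
\end{thmx}

\subsection*{Relation to previous work}

The case $j=0$ of Theorem~\ref{thmx:regular} is proved in \cite[\S6.2]{BCHNP},
using the regularity of moduli of level structures due to Drinfel'd \cite{Dri74}
and Strickland \cite{Str97}. The argument given here does not use level
structures.

Our methods come from arithmetic geometry. The form $\eta(P)$ is a version of the
logarithmic differential of a Serre--Tate parameter \cite{Kat81}. The link between
the Kodaira--Spencer map and the inseparability of torsion points appears, for
abelian varieties, in the work of Voloch \cite{Vol95}. Over a height stratum, the
reduced full level cover is known to factor into an \'etale Igusa cover and a power
of Frobenius; see Katz--Mazur \cite[Chapters 12 and 13]{KM85} and Harris--Taylor
\cite[\S IV.1]{HT01}. Theorem~\ref{thmx:fibres}(b), Theorem~\ref{thmx:regular},
and Lemma~\ref{lem:perfect} are close relatives of that fact. The valuation
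estimate behind Theorem~\ref{thmx:towers}(a) is of the kind familiar from the
study of division points of formal groups, as in \cite{Gro79}. The use of an
idempotent ideal in Theorem~\ref{thmx:towers}(c) follows Keller \cite{Kel94}.

\subsection*{Outline of the document}

Section~\ref{sec:prelim} recalls the functor represented by $S_A$ and factors the
$p$-series over a height stratum. Section~\ref{sec:ks} constructs the forms
$\eta(P)$. Theorems~\ref{thmx:answer}, \ref{thmx:fibres}, and~\ref{thmx:regular}
are proved in Section~\ref{sec:fibres}, and Theorem~\ref{thmx:towers} in
Section~\ref{sec:towers}.

\subsection*{Notations and conventions}

We fix a Lubin--Tate theory $E$ of height $n\ge1$ over a perfect field $k$ of
characteristic $p$, and a coordinate on its formal group, with formal group law
$F$. Let $u_i$ be the coefficient of $x^{p^i}$ in $[p](x)$. Then $u_0=p$, the ring
$R$ is $W(k)[[u_1,\dots,u_{n-1}]]$, and $u_n$ is a unit. The rank of a finite
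abelian $p$-group $A$ is $\dim_{\Fp}A[p]$, and $A^*$ is its Pontryagin dual. We
write $\kappa(\p)$ for the residue field at a prime, $\edim$ for embedding
dimension, and $\Omega_B=\Omega^1_{B/\Fp}$ for an $\Fp$-algebra $B$. The zero ring
counts as regular.

\section{Preliminaries on geometric fixed points}\label{sec:prelim}

The material in this section is standard.

\subsection{Recollections on the strata}

\begin{Not}
Let $f_m\in R[x]$ be the Weierstrass polynomial of $[p^m](x)$; it has degree
$p^{mn}$. The finite flat group schemes
\[
\G[p^m]=\Spec R[[x]]/([p^m](x))=\Spec R[x]/(f_m)
\]
form a $p$-divisible group $\G$ over $R$, which is \'etale over $R[1/p]$. For an
$R$-algebra $B$ we put $\G(B)=\bigcup_m\G[p^m](B)$, and we write $x(P)\in B$ for
the coordinate of a point $P$.
\end{Not}

\begin{Rec}\label{rec:strata}
Choose a decomposition $A^*=\bigoplus_{i=1}^a\langle\chi_i\rangle$, where $\chi_i$
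has order $p^{m_i}>1$. By \cite[\S5]{HKR00}, the ring
\begin{equation}\label{eq:EBA}
E^0(BA)=R[x_1,\dots,x_a]/(f_{m_1}(x_1),\dots,f_{m_a}(x_a))
\end{equation}
represents the functor $B\mapsto\Hom(A^*,\G(B))$. The commutative ring spectrum
$\Phi^A\underline E$ is the localization of $E^{BA}$ at the Euler classes of the
non-trivial characters; see \cite[\S6.2]{BCHNP}. At a homomorphism $\alpha$, the
Euler class of $\chi$ takes the value $x(\alpha(\chi))$.

It follows that $\Phi^A\underline E$ is even periodic and that $S_A$ is a
localization of \eqref{eq:EBA}. So $S_A$ is flat over $R$ with finite fibres, and
\'etale over $R[1/p]$. Its points with values in a field are the \emph{injective}
homomorphisms from $A^*$ to $\G$.
\end{Rec}

\begin{Not}\label{not:alpha}
Given a prime $\p\subseteq R$, we write $K=\kappa(\p)$ and fix an algebraic closure
$\overline K$. Let $L\subseteq\overline K$ be the separable closure. An injection
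$\alpha\colon A^*\to\G(\overline K)$ corresponds to an $R$-algebra map
$S_A\to\overline K$, whose kernel we denote by $\q_\alpha$. Every prime of $S_A$
over $\p$ has this form.
\end{Not}

\subsection{Frobenius and Verschiebung}

\begin{Cons}\label{cons:V}
Fix $1\le h\le n$, and put $q=p^h$ and
$\overline R=R/I_h=k[[u_h,\dots,u_{n-1}]]$. For a power series $\phi$ over
$\overline R$, let $\phi^{(q)}$ be obtained by raising its coefficients to the
$q$-th power. Over $\overline R$ we have $[p](x)=V(x^q)$ for a homomorphism
$V\colon F^{(q)}\to F$ with $V'(0)=u_h$. Define homomorphisms
\[
\pi_m=V^{(q)}\circ\dots\circ V^{(q^{m-1})}\colon F^{(q^m)}\to F^{(q)},
\qquad V_m=V\circ\pi_m,
\]
where $\pi_1$ is the identity. Then
\begin{equation}\label{eq:V}
[p^m](x)=V_m(x^{q^m})\qquad\text{and}\qquad [p^{m-1}](x)^q=\pi_m(x^{q^m}).
\end{equation}
Let $g_m\in\overline R[y]$ be the Weierstrass polynomial of $V_m$. By uniqueness in
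the preparation theorem, $f_m(x)=g_m(x^{q^m})$ over $\overline R$, so $g_m$ has
degree $p^{m(n-h)}$. The kernel of $V_m$ is the finite flat group scheme
\[
H_m=\Spec C_m,\qquad C_m=\overline R[[y]]/(V_m)=\overline R[y]/(g_m),
\]
and $\pi_m$ maps $H_m$ to $H_1$. We identify a point of $H_m$ with its
$y$-coordinate, a root of $g_m$.
\end{Cons}

\begin{Lem}\label{lem:etale}
The elements $g_m'(y)$ and $\pi_m'(y)$ are units in $C_m[u_h^{-1}]$. In particular
$H_m$ is \'etale over $\overline R[u_h^{-1}]$.
\end{Lem}

\begin{proof}
A homomorphism $\phi$ of formal group laws pulls the normalized invariant
differential back to $\phi'(0)$ times the normalized invariant differential. Hence
$\phi'(y)$ is $\phi'(0)$ times an invertible power series. Both $V_m'(0)$ and
$\pi_m'(0)$ are powers of $u_h$. Finally $V_m=Ug_m$ for a unit $U$, so that
$V_m'=Ug_m'$ in $C_m$.
\end{proof}

\begin{Rem}\label{rem:points}
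Let $\p$ have type $h$. The homomorphism $P\mapsto x(P)^{q^m}$ identifies
$\G[p^m](\overline K)$ with $H_m(\overline K)=H_m(L)$, a group of order
$p^{m(n-h)}$. Hence $\G(\overline K)\cong(\mathbb Q_p/\Z_p)^{n-h}$, and the fibre
of $S_A$ over $\p$ is non-empty exactly when $A$ has rank at most $n-h$. By
\eqref{eq:V}, multiplication by $p^{m-1}$ corresponds to $\pi_m$.
\end{Rem}

\section{A Kodaira--Spencer map for torsion points}\label{sec:ks}

In this section we show that the $p$-torsion points of $\G$ give a basis of
differentials on each height stratum. We keep the notation of
Construction~\ref{cons:V}.

\begin{Rem}\label{rem:diff}
Since $k$ is perfect, every element of $k[[z_1,\dots,z_s]]$ is a polynomial in the
$z_i$ whose coefficients are $p$-th powers. So $\Omega_{k[[z_1,\dots,z_s]]}$ is
free on the $dz_i$, and $d\phi=\sum_i(\partial\phi/\partial z_i)\,dz_i$ for every
power series $\phi$. No completion of the module of differentials is needed.
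\end{Rem}

\begin{Cons}
Let $\lambda(y)\,dy$ be the normalized invariant differential of $F^{(q)}$, so that
$\lambda$ is a unit in $\overline R[[y]]$. We regard $\lambda(y)\,dy$ as an element
of the module of \emph{absolute} differentials $\Omega_{C_1}$. For an
$\overline R$-algebra $B$ and a point $c\in H_1(B)$, let $\eta(c)\in\Omega_B$ be
its image under $c\colon C_1\to B$. This is natural in $B$, and $\eta(c)$ is a unit
multiple of $dc$.
\end{Cons}

\begin{Lem}\label{lem:eta}
Let $B$ be an $\overline R[u_h^{-1}]$-algebra.
\begin{enumerate}
\item[(a)] The map $\eta\colon H_1(B)\to\Omega_B$ is a group homomorphism.
\item[(b)] For $c\in H_m(B)$, the form $\eta(\pi_m(c))$ is a unit multiple of $dc$.
\item[(c)] If $g_1=\prod_j(y-c_j)$ in $B[y]$, then $du_h,\dots,du_{n-1}$ lie in the
submodule of $\Omega_B$ generated by the $dc_j$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) The coefficients of $F^{(q)}$ are $p$-th powers, so $d$ kills them. Hence the
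invariance relation
\[
\lambda\big(F^{(q)}(y,z)\big)\,d\big(F^{(q)}(y,z)\big)=\lambda(y)\,dy+\lambda(z)\,dz
\]
holds in the absolute differentials of $\overline R[[y,z]]$. It therefore holds for
the quotient $C_1\otimes_{\overline R}C_1$, which is the universal case.

(b) The coefficients of $\pi_m$ are also $p$-th powers. So
$d(\pi_m(y))=\pi_m'(y)\,dy$ in $\Omega_{C_m}$, and Lemma~\ref{lem:etale} applies.

(c) Let $\mathfrak a\subseteq\overline R$ be the ideal generated by the non-leading
coefficients of $g_1$. It is contained in the maximal ideal. Modulo $\mathfrak a$,
the series $[p](x)$ is a unit multiple of $x^{p^n}$, so $u_i\in\mathfrak a$ for
$i<n$. Thus $\mathfrak a$ is the maximal ideal. By Remark~\ref{rem:diff} and
Nakayama's lemma, the differentials of the coefficients of $g_1$ generate
$\Omega_{\overline R}$. In $B$ these coefficients are, up to sign, the elementary
symmetric polynomials in the $c_j$. The Leibniz rule finishes the proof.
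\end{proof}

\begin{Not}\label{not:O}
For a prime $\p$ of type $h$, let $\OO$ be the strict henselization of
$\overline R_\p$ with residue field $L$. It is a regular local ring with maximal
ideal $\p\OO$, and $H_m(\OO)=H_m(L)$ by Lemma~\ref{lem:etale}. For
$P\in\G[p](\overline K)$ we put
\[
\eta(P)=\eta\big(x(P)^q\big)\in\Omega_L .
\]
This is additive in $P$.
\end{Not}

\begin{Prop}\label{prop:ks}
Let $\p$ be a prime of type $h\ge1$.
\begin{enumerate}
\item[(a)] The map $\OO\otimes_{\Fp}H_1(\OO)\to\Omega_\OO$ induced by $\eta$ is an
isomorphism.
\item[(b)] The $L$-vector space $\Omega_L$ has dimension $\dim R/\p$ and is spanned
by the forms $\eta(P)$ for $P\in\G[p](\overline K)$.
\end{enumerate}
\end{Prop}

\begin{proof}
(a) As $\OO$ is ind-\'etale over $\overline R$, the module $\Omega_\OO$ is free on
$du_h,\dots,du_{n-1}$. The polynomial $g_1$ splits over $\OO$, so the map is
surjective by Lemma~\ref{lem:eta}(c). Its source is also free of rank $n-h$, by
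Remark~\ref{rem:points}. Hence it is bijective.

(b) The forms span because $\Omega_\OO\to\Omega_L$ is surjective. Put
$d=\dim R/\p$. The complete local domain $R/\p$ is finite over a subring
$k[[t_1,\dots,t_d]]$, with fraction field $K_0$, say. We have
\[
[K:K^p]\,[K^p:K_0^p]=[K:K_0]\,[K_0:K_0^p],
\]
and so $[K:K^p]=[K_0:K_0^p]=p^d$. Thus $\Omega_K$ has dimension $d$ by
\cite[Theorem 26.5]{Mat89}, and $\Omega_L=L\otimes_K\Omega_K$.
\end{proof}

\section{The fibres of the geometric fixed points}\label{sec:fibres}

We now write down local equations for $S_A$ and apply the Jacobian criterion to
them, first along a height stratum and then along a fibre.

\subsection{Local equations}

\begin{Lem}\label{lem:jacobian}
Let $D$ be a regular local $\Fp$-algebra with residue field $\kappa$. Let
$c_1,\dots,c_a\in D$, and let $N_1,\dots,N_a>1$ be powers of $p$. Then
\[
B=D[x_1,\dots,x_a]/(x_1^{N_1}-c_1,\dots,x_a^{N_a}-c_a)
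\]
is a local ring with $\dim B=\dim D$, and $\edim B=\dim D+a-\rho$, where $\rho$ is
the dimension of the span of $dc_1,\dots,dc_a$ in $\kappa\otimes_D\Omega_D$.
\end{Lem}

\begin{proof}
The ring $B$ is finite free over $D$, and its special fibre has a single point.
This gives the first claim. Let $\mathfrak n\subseteq D[x_1,\dots,x_a]$ be the
preimage of the maximal ideal of $B$, with residue field $\kappa'$. The
localization at $\mathfrak n$ is regular of dimension $\dim D+a$. Since $\Fp$ is
perfect, the map
\[
d\colon\mathfrak n/\mathfrak n^2\longrightarrow
\kappa'\otimes\Omega_{D[x_1,\dots,x_a]}
=(\kappa'\otimes_D\Omega_D)\oplus\bigoplus_i\kappa'\,dx_i
\]
is injective \cite[Theorems 25.2 and 26.9]{Mat89}. It sends $x_i^{N_i}-c_i$ to
$-dc_i$. So the relations span a subspace of dimension $\rho$ in
$\mathfrak n/\mathfrak n^2$.
\end{proof}

\begin{Lem}\label{lem:local}
Let $\p$ have type $h\ge1$, let $\alpha\colon A^*\to\G(\overline K)$ be injective,
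and put $\q=\q_\alpha$. Let $c_i\in H_{m_i}(\OO)$ be the lift of
$x(\alpha(\chi_i))^{q^{m_i}}\in H_{m_i}(L)$. Then there is a flat local
homomorphism
\[
(S_A/I_hS_A)_\q\longrightarrow
B_\alpha=\OO[x_1,\dots,x_a]/\big(x_i^{q^{m_i}}-c_i : 1\le i\le a\big),
\]
and $\q$ generates the maximal ideal of $B_\alpha$. The points
$\pi_{m_i}(c_i)\in H_1(\OO)$ are linearly independent over $\Fp$, and correspond to
a basis of $\alpha(A^*[p])$.
\end{Lem}

\begin{proof}
Each $g_m$ splits over $\OO$ into linear factors whose roots have distinct
residues. By \eqref{eq:EBA} and the Chinese remainder theorem, $E^0(BA)\otimes_R\OO$
is a product of local rings indexed by $\prod_iH_{m_i}(\OO)$. The factor through
which $\alpha$ passes is $B_\alpha$. The Euler classes of the non-trivial characters
are units in it, because $\alpha$ is injective. Thus $B_\alpha$ is the localization
of $S_A\otimes_R\OO$ at a prime over $\q$. Since $S_A\otimes_R\OO$ is ind-\'etale
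over $S_A/I_hS_A$, the map in the statement is flat and its closed fibre is a
field.

By Remark~\ref{rem:points}, the point $\pi_{m_i}(c_i)$ corresponds to
$\alpha(p^{m_i-1}\chi_i)$. These elements form a basis of $\alpha(A^*[p])$.
\end{proof}

\subsection{Regularity along the height filtration}

\begin{Thm}\label{thm:regular}
For every finite abelian $p$-group $A$ and every $0\le j\le n$, the ring
$S_A/I_jS_A$ is regular. If $\q\subseteq S_A$ lies over a prime of type $h$, then
$u_0,\dots,u_{h-1}$ is part of a regular system of parameters of $(S_A)_\q$.
\end{Thm}

\begin{proof}
A prime containing $I_j$ has type at least $j$. So it suffices to show that
$(S_A)_\q$ is regular and to prove the second statement. If $h=0$, then $S_A$ is
\'etale over $R$ at $\q$, and we are done.

Suppose that $h\ge1$, and write $\q=\q_\alpha$. By Lemma~\ref{lem:local} and
Proposition~\ref{prop:ks}(a), the forms $\eta(\pi_{m_i}(c_i))$ are linearly
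independent in $L\otimes_\OO\Omega_\OO$. By Lemma~\ref{lem:eta}(b), so are the
$dc_i$. Lemma~\ref{lem:jacobian} with $D=\OO$ shows that $B_\alpha$ is regular.
Therefore $(S_A/I_hS_A)_\q$ is regular \cite[Theorem 23.7]{Mat89}.

By flatness, $u_0,\dots,u_{h-1}$ is a regular sequence in $(S_A)_\q$. Together with
lifts of a regular system of parameters of the quotient, it gives $\dim(S_A)_\q$
generators of the maximal ideal.
\end{proof}

\subsection{Singularities of the fibres}

\begin{Thm}\label{thm:edim}
Let $\p$ be a prime containing $p$, let $A$ have rank $a$, and let
$\alpha\colon A^*\to\G(\overline K)$ be injective. Let $\rho(\alpha)$ be the
dimension of the span of $\eta(\alpha(A^*[p]))$ in $\Omega_L$. Then, for
$\q=\q_\alpha$,
\[
\edim\big((S_A)_\q/\p(S_A)_\q\big)=a-\rho(\alpha).
\]
In particular, $e(\q)=1$ if and only if $\rho(\alpha)=a$.
\end{Thm}

\begin{proof}
Reducing Lemma~\ref{lem:local} modulo $\p$ gives a flat local homomorphism
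\begin{equation}\label{eq:fibre}
(S_A)_\q/\p(S_A)_\q\longrightarrow
L[x_1,\dots,x_a]/\big(x_i^{q^{m_i}}-\overline c_i : 1\le i\le a\big)
\end{equation}
whose closed fibre is a field. The two rings therefore have the same length and the
same embedding dimension. By Lemmas~\ref{lem:eta} and~\ref{lem:local}, the
$d\overline c_i$ span the same subspace of $\Omega_L$ as $\eta(\alpha(A^*[p]))$.
Now apply Lemma~\ref{lem:jacobian} with $D=L$.
\end{proof}

\begin{Thm}\label{thm:fibres}
Let $\p$ have type $h$, where $1\le h<n$, and put $d=\dim R/\p$.
\begin{enumerate}
\item[(a)] There is a prime $\q\subseteq S_A$ over $\p$ with $e(\q)=1$ if and only
if $A$ has rank at most $d$.
\item[(b)] If $A=(\Z/p^m)^{n-h}$, then $e(\q)=p^{mh(n-h-d)}$ for every $\q$ over
$\p$.
\item[(c)] One has $e(\q)=1$ for all $A$ and all $\q$ over $\p$ if and only if
$\p=I_h$.
\end{enumerate}
\end{Thm}

\begin{proof}
(a) Let $a$ be the rank of $A$. By Proposition~\ref{prop:ks}(b) we always have
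$\rho(\alpha)\le d$, so the condition $a\le d$ is necessary. If it holds, the same
proposition gives points $P_1,\dots,P_a\in\G[p](\overline K)$ whose forms
$\eta(P_i)$ are linearly independent. Since $\eta$ is additive, the $P_i$ are
independent over $\Fp$. The group $\G(\overline K)$ is divisible, so there is a
homomorphism $\alpha$ with $\alpha(p^{m_i-1}\chi_i)=P_i$. It is injective, and
$\rho(\alpha)=a$.

(b) Here $\alpha(A^*[p])=\G[p](\overline K)$ for every injection $\alpha$. So the
$d\overline c_i$ span $\Omega_L$, which means that
$L=L^p(\overline c_1,\dots,\overline c_{n-h})$ by \cite[Theorem 26.5]{Mat89}.
Iterating gives $L=L^{q^m}(\overline c_1,\dots,\overline c_{n-h})$. The residue
field of the target of \eqref{eq:fibre} is therefore $L^{1/q^m}$, which has degree
$q^{md}$ over $L$. The target itself has dimension $q^{m(n-h)}$ over $L$. Its
length is the quotient of these two numbers.

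(c) The ring $R/I_h$ is a domain of dimension $n-h$, so $\p=I_h$ if and only if
$d=n-h$. If $d<n-h$, part (b) provides primes with $e(\q)>1$. If $d=n-h$, the
surjection $L\otimes_{\Fp}\G[p](\overline K)\to\Omega_L$ is an isomorphism for
dimension reasons. Then $\rho(\alpha)$ equals the rank of $A$ for every injection
$\alpha$.
\end{proof}

We can now answer the question of \cite{BCHNP}.

\begin{Thm}\label{thm:answer}
Let $A$ have rank $a$, where $1\le a\le n$. Then $e(\q)=1$ for all primes
$\q\subseteq S_A$ if and only if $n\le2$ or $a=n$.
\end{Thm}

\begin{proof}
Over primes of type $0$ the ring $S_A$ is \'etale, so $e(\q)=1$ there. By
Remark~\ref{rem:points}, only primes of type at most $n-a$ have a non-empty fibre.
This settles the case $a=n$. If $n=2$ and $a=1$, the only further prime is
$(p)=I_1$, and Theorem~\ref{thm:fibres}(c) applies.

Now let $n\ge3$ and $a\le n-1$. Suppose first that $a\ge2$. The prime
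$\p=(p,u_2,\dots,u_{n-1})$ has type $1$, so its fibre is non-empty. As
$\dim R/\p=1<a$, every prime over $\p$ has $e(\q)>1$ by
Theorem~\ref{thm:fibres}(a).

It remains to treat $a=1$. We construct a curve in $\Spec R$ that carries a
non-zero rational $p$-torsion point. Modulo $p$, the quotient $[p](x)/x^p$ is a
power series in $u_1,\dots,u_{n-1},x$ that is congruent to $u_1$ modulo $x$.
Substitute $u_2=x=\tau$, and $u_i=0$ for $3\le i<n$. The result has the form
$u_1+\tau\psi(u_1,\tau)$. By the formal implicit function theorem, it vanishes at
$u_1=s(\tau)$ for some $s\in\tau k[[\tau]]$.

Let $\p$ be the kernel of the continuous surjection $R\to k[[\tau]]$ given by
\[
p\mapsto0,\qquad u_1\mapsto s(\tau),\qquad u_2\mapsto\tau,\qquad
u_i\mapsto0\quad(3\le i<n).
\]
Then $K=k((\tau))$, and $\p$ has some type $h\ge1$. By construction $[p](\tau)=0$
in $k[[\tau]]$. So there is a non-zero point $P\in\G[p](K)$ with $x(P)=\tau$. The
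form $\eta(P)$ is a multiple of $d(\tau^{p^h})=0$. Choose an injection $\alpha$ of
the cyclic group $A^*$ into $\G(\overline K)$ whose image contains $P$. Then
$\rho(\alpha)=0$, and $e(\q_\alpha)>1$ by Theorem~\ref{thm:edim}.
\end{proof}

\begin{Exa}
For $n=3$, $A=\Z/p\times\Z/p$, and $\p=(p,u_2)$, Theorem~\ref{thm:fibres}(b) gives
$e(\q)=p$ for every prime $\q$ over $\p$.
\end{Exa}

For a prime $\p\subseteq R$, let $K(\p)$ be the quotient of the $E$-module $E_\p$
by a regular system of parameters of $R_\p$, so that $\pi_0K(\p)=\kappa(\p)$. The
next result singles out the chromatic primes by a semisimplicity property.

\begin{Cor}
The ring $\pi_0(\Phi^G\underline E\otimes_EK(\p))$ is semisimple for all finite
groups $G$ if and only if $p\notin\p$ or $\p=I_h$ for some $1\le h\le n$.
\end{Cor}

\begin{proof}
The spectrum $\Phi^G\underline E$ vanishes unless $G=A$ is an abelian $p$-group
\cite[\S6.2]{BCHNP}. In that case the ring in question is the Artinian ring
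$S_A\otimes_R\kappa(\p)$, by flatness. It is \'etale over $\kappa(\p)$ if
$p\notin\p$, and it is zero or $k$ if $\p=I_n$. The remaining primes are covered by
Theorem~\ref{thm:fibres}(c).
\end{proof}

\section{Stratification in towers}\label{sec:towers}

In this final section we let the group grow, and determine the effect of
ramification on the limiting module category.

\begin{Cons}\label{cons:tower}
Let $\Lambda=\Z_p^a$, and for $m\ge1$ put $A_m=\Lambda/p^m$ and $S_m=S_{A_m}$.
Inflation sends Euler classes of non-trivial characters to Euler classes of
non-trivial characters. So it induces maps of commutative $E$-algebras
$\Phi^{A_m}\underline E\to\Phi^{A_{m+1}}\underline E$. We define
\[
\Phi^\Lambda E=\colim_m\Phi^{A_m}\underline E,\qquad
S_\Lambda=\pi_0\Phi^\Lambda E=\colim_mS_m .
\]
The spectrum $\Phi^\Lambda E$ is even periodic, and $S_\Lambda$ is flat over $R$.

On the schemes of Recollection~\ref{rec:strata}, inflation induces the finite
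faithfully flat map $p\colon\G[p^{m+1}]^a\to\G[p^m]^a$. A homomorphism out of
$A_{m+1}^*$ is injective if and only if its restriction to $A_m^*$ is. Hence
$\Spec S_{m+1}$ is the preimage of $\Spec S_m$, and $S_m\to S_{m+1}$ is finite and
faithfully flat.
\end{Cons}

\subsection{The cyclic tower}

By Theorem~\ref{thm:answer}, condition \eqref{eq:question} fails for cyclic groups
when $n\ge3$. It does so only by a bounded amount.

\begin{Thm}\label{thm:bounded}
For every prime $\p\subseteq R$ there is a constant $b(\p)$ such that, for all
cyclic $p$-groups $A$,
\[
\length\big(S_A\otimes_R\kappa(\p)\big)=\sum_{\q\cap R=\p}e(\q)\le b(\p).
\]
\end{Thm}

\begin{proof}
Let $A$ have order $p^m$. We may assume that $m\ge1$, and that $\p$ is not maximal,
since otherwise the fibre is empty. Then some discrete valuation ring of $K$
dominates $R/\p$ \cite[Tag 00PH]{Stacks}. Let $v$ be an extension of its valuation
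to $\overline K$, normalized by $v(K^\times)=\Z$. Every non-zero point
$P\in\G(\overline K)$ satisfies $0<v(x(P))<\infty$, because $x(P)$ is a non-zero
root of a Weierstrass polynomial. Choose an integer $N\ge1$ such that
$v(x(P))\le N$ for the finitely many points $P$ of order $p$.

We have $[p](x)=U(x)f_1(x)$, where $U\in R[[x]]$ is a unit. A point $P$ defines a
homomorphism from $R[[x]]$ to $\overline K$ whose image is integral over $R/\p$. So
the image of $U$ has valuation zero. The polynomial $f_1(x)-x^{p^n}$ has no
constant term, and its coefficients lie in the maximal ideal of $R$. Therefore
\begin{equation}\label{eq:valuation}
v(x(pP))\ge\min\big\{p^n\,v(x(P)),\ v(x(P))+1\big\}.
\end{equation}

Let $\q=\q_\alpha$, and let $P$ generate the image of $\alpha$. Put
$v_j=v(x(p^{m-j}P))$ for $1\le j\le m$. Then $v_1\le N$, and by
\eqref{eq:valuation} each $j\ge2$ satisfies
\[
v_j\le p^{-n}v_{j-1}\qquad\text{or}\qquad v_j\le v_{j-1}-1 .
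\]
The $v_j$ are positive and decreasing, so the second alternative occurs at most
$N-1$ times. Hence $v_m\le Np^{-n(m-N)}$.

The value group of $K(x(P))$ contains $v_m>0$, and contains $\Z$ with index at most
$[K(x(P)):K]$. It follows that
\[
[\kappa(\q):K]\ge 1/v_m\ge p^{n(m-N)}/N .
\]
On the other hand, $\sum_\q e(\q)[\kappa(\q):K]\le\deg f_m=p^{mn}$. So we may take
$b(\p)=Np^{nN}$.
\end{proof}

\begin{Rec}\label{rec:DS}
Let $T$ be an even periodic commutative ring spectrum such that $\pi_0T$ is regular
Noetherian. Dell'Ambrogio and Stanley \cite[Theorems 1.1 and 1.3]{DS16} show that
the Balmer spectrum of perfect $T$-modules is $\Spec\pi_0T$, and that support gives
a bijection from the localizing subcategories of $\Mod(T)$ to the subsets of
$\Spec\pi_0T$. In the terminology of \cite{BCHNP}, the category $\Mod(T)$ is
cohomologically stratified.
\end{Rec}

\begin{Thm}\label{thm:rankone}
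The ring $S_{\Z_p}$ is regular Noetherian, and $\Mod(\Phi^{\Z_p}E)$ is
cohomologically stratified.
\end{Thm}

\begin{proof}
Let $\QQ\subseteq S_{\Z_p}$ be a prime, lying over $\q_m\subseteq S_m$ and over
$\p\subseteq R$. For $m\le m'$, the map of Artinian rings
$S_m\otimes_RK\to S_{m'}\otimes_RK$ is faithfully flat. A composition series of the
source thus induces a filtration of the target with non-zero quotients, one of
which is $\kappa(\q_m)\otimes_{S_m}S_{m'}$. In particular the lengths of these
rings do not decrease with $m$.

By Theorem~\ref{thm:bounded} the lengths are eventually constant. Fix $m$ in that
range. Then $\kappa(\q_m)\otimes_{S_m}S_{m'}$ has length one, and so is a field,
for all $m'\ge m$. The ring $S_{m'}/\q_mS_{m'}$ is flat over the domain $S_m/\q_m$,
so it embeds in this field. Hence $\q_mS_{m'}$ is the unique prime over $\q_m$,
that is, $\q_mS_{m'}=\q_{m'}$. Passing to the colimit gives
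\[
\QQ=\q_mS_{\Z_p}.
\]

Thus every prime of $S_{\Z_p}$ is finitely generated, and the ring is Noetherian by
Cohen's theorem \cite[Theorem 3.4]{Mat89}. The local homomorphism
$(S_m)_{\q_m}\to(S_{\Z_p})_\QQ$ is flat, its closed fibre is a field, and its
source is regular by Theorem~\ref{thm:regular}. So its target is regular
\cite[Theorem 23.7]{Mat89}. The last claim follows from
Recollection~\ref{rec:DS}.
\end{proof}

\subsection{Towers of higher rank}

For $1<a<n$, Theorem~\ref{thm:fibres}(b) with $h=n-a$ shows that the ramification
in the tower is unbounded. In the limit it takes the following form.

\begin{Lem}\label{lem:perfect}
Let $\Lambda=\Z_p^a$ with $1\le a<n$, and put $h=n-a$. Then
$S_\Lambda/I_hS_\Lambda$ is a perfect $\Fp$-algebra.
\end{Lem}

\begin{proof}
Write $\overline S_m=S_m/I_hS_m$. By Remark~\ref{rem:points}, all primes of this
ring lie over primes of type exactly $h$, so $u_h$ is a unit in it. Let $\alpha$ be
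the universal homomorphism over $\overline S_m$. The $p^{n-h}$ elements
$x(\alpha(\chi))^q$, for $\chi\in A_m^*[p]$, are roots of $g_1$. They are pairwise
distinct in every residue field, so their differences are units. Hence
\[
g_1(y)=\prod_{\chi\in A_m^*[p]}\big(y-x(\alpha(\chi))^q\big).
\]
These roots are $p$-th powers. By Lemma~\ref{lem:eta}(c), the derivation
$d\colon\overline S_m\to\Omega_{\overline S_m}$ therefore kills the image of
$\overline R$, for every $m$.

The ring $\overline S_m$ is a localization of an $\overline R$-algebra generated by
$x_1,\dots,x_a$. The map to $\overline S_{m+1}$ sends $x_i$ to
$[p](x_i)=V(x_i^q)$. Weierstrass division of $V(y)$ by $g_{m+1}(y^{q^m})$ shows
that this element is a polynomial in $x_i^q$ over $\overline R$. It follows that
$dz=0$ in $\Omega_{\overline S_{m+1}}$ for every $z\in\overline S_m$.

By Theorem~\ref{thm:regular}, $\overline S_{m+1}$ is a finite product of normal
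domains. In each of their fraction fields, $dz=0$ implies that $z$ is a $p$-th
power. By normality, $z$ is a $p$-th power in $\overline S_{m+1}$. So Frobenius is
surjective on the colimit. It is injective because each $\overline S_m$ is reduced.
\end{proof}

For a prime $\QQ\subseteq S_\Lambda$, we say that a $\Phi^\Lambda E$-module is
\emph{supported at $\QQ$} if its homotopy groups are $\QQ$-local and every element
of $\QQ$ acts on them locally nilpotently. These modules form a localizing
subcategory. A classification of localizing subcategories by Zariski support
requires it to be minimal.

\begin{Thm}\label{thm:failure}
Let $\Lambda=\Z_p^a$ with $1<a<n$. There are a prime $\QQ\subseteq S_\Lambda$ and
non-zero $\Phi^\Lambda E$-modules $X$ and $N$, both supported at $\QQ$, such that
$X\otimes N=0$ and $N\otimes N\ne0$. In particular, the modules supported at $\QQ$
do not form a minimal localizing subcategory.
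\end{Thm}

\begin{proof}
Put $h=n-a$, so that $1\le h\le n-2$, and let $t=u_{h+1}$. The ideal $(I_h,t)$ is a
prime of $R$ of type $h$. Its fibre in $S_1$ is non-empty by
Remark~\ref{rem:points}, and so it generates a proper ideal of $S_\Lambda$. Let
$\QQ$ be a prime minimal over that ideal, and let $T$ be the localization of
$\Phi^\Lambda E$ at $\QQ$. All tensor products below are taken over $T$.

By Lemma~\ref{lem:perfect}, the local ring $D=\pi_0T/I_h\pi_0T$ is perfect. By
flatness, $t$ is a non-zero-divisor in $D$. Put $t_j=t^{1/p^j}$ for $j\ge0$. The
maximal ideal of $D$ is the radical of $(t)$, which is
\[
J=\bigcup_jt_jD ,
\]
and $J^2=J$.

Let $Y=T/u_0\otimes\dots\otimes T/u_{h-1}$. By flatness its homotopy is even, with
$\pi_0Y=D$. Multiplication by $u_i$ on $T/u_i$ factors through a map
$\Sigma T\to T/u_i$, and so it is null because $\pi_1(T/u_i)=0$. Hence $D$ acts on
$Y$ in the homotopy category. Form the telescope
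\[
M=\colim\Big(Y\xrightarrow{\,t_1^{p-1}\,}Y\xrightarrow{\,t_2^{p-1}\,}Y
\longrightarrow\cdots\Big).
\]
The maps $t_j\colon Y\to Y$ are compatible up to homotopy with the transition maps.
They therefore extend to a map $M\to Y$, which induces the inclusion
$J\subseteq D$ on $\pi_0$. Let $N$ be its cofibre, and let $X=M/t$. Both have even
homotopy, with
\[
\pi_0N=D/J=\kappa(\QQ)\qquad\text{and}\qquad\pi_0X=J/tJ .
\]
Both are supported at $\QQ$. Moreover $X\ne0$, since $t\in tJ$ would force
$1\in J$.

The module $Y\otimes N$ is built from finitely many shifts of $N$. So the
$D$-module $\pi_*(Y\otimes N)$ is killed by a power of $J$, and hence by $J$
itself. The transition maps in the telescope $M\otimes N$ are thus zero on
homotopy groups. We conclude that $M\otimes N=0$, and therefore that
\[
X\otimes N=0\qquad\text{and}\qquad N\otimes N\simeq Y\otimes N .
\]
The last module is non-zero, because it is obtained from $N$ by successively taking
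cofibres of self-maps that are nilpotent on homotopy groups. Every object of the
localizing subcategory generated by $X$ is annihilated by $N$. This non-zero
subcategory therefore does not contain $N$.
\end{proof}

\end{document}
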